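\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dict}{\mathcal{P}}
\newcommand{\Units}{\mathcal{U}}
\newcommand{\Faces}{\mathcal{F}}
\newcommand{\Ind}{\mathds{1}}
\newcommand{\Dsite}{D^{\mathrm{site}}}
\newcommand{\Dpool}{D^{\mathrm{pool}}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem*}{Remark}

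\title{The VC dimension of deep convolutional neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of neurons of a convolutional network grows with the resolution $n$ of its input, while the number $W$ of its weights does not. For ReLU networks with $L$ layers, the resolution enters the known upper bound on the VC dimension as $WL\log n$, and the known lower bound as $W\log n$. We close this gap. For networks with global average pooling and a bounded number of basis filters covering $s$ positions, the VC dimension is of order $W\big(L\log(Ws)+\log n\big)$. This holds as soon as $L$ and $W/L$ exceed a constant and $Ws\geq L^{1+\gamma}$ for some fixed $\gamma>0$. The result applies to all finite groups, to zero-padded convolutions, and to graph networks. The upper bound follows from a general estimate for networks with shared weights, in which the number of neurons does not appear.
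\end{abstract}

\maketitle

\section{Introduction}

The number of samples needed to learn a class of classifiers, without assumptions on the data distribution, is proportional to the \emph{VC dimension} of the class \cite{AB}. For \emph{fully-connected neural networks} (FNNs) with the ReLU activation function, this quantity is well understood. With $W$ weights and $L$ layers, it lies between constant multiples of $WL\log(W/L)$ and $WL\log W$; see \cite{BHLM}.

Less is known for \emph{convolutional neural networks} (CNNs), which use each weight at all $n$ positions of their input. Their VC dimension can grow with $n$ even if $W$ is fixed \cite{PS}. The best bounds of which we are aware, due to Sepliarskaia, Langer, and Schmidt-Hieber \cite{SLS}, have the orders
\begin{equation}\label{eq:Known}
  WL\log(W/L)+W\log n
  \qquad\text{and}\qquad
  WL\log W+WL\log n .
\end{equation}
They leave open whether the resolution is paid for once, or once in every layer.

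\medskip

We show that both cases occur, and that the size of the filters decides between them. One of our tools comes from the transference principle of Petersen and Voigtlaender \cite{PV}. It rests on two observations: a CNN is determined by one of its output coordinates, and every FNN can be lifted to a CNN by replacing each neuron with a channel. These were used in \cite{PV} to compare approximation rates. Here, the second one is used in the lower bound on the VC dimension.

\subsection{Our contribution}

We first describe the result for images with $n=d^2$ pixels, indexed by $(\Z/d\Z)^2$. All logarithms are to the base $2$.

\subsubsection*{Filters and weights}
Fix basis filters $a_1,\dots,a_k\in\R^{d\times d}$. A layer maps the channels $X_1,\dots,X_N$ to the channels
\[
  Y_j=\varrho\Big(b_j+\sum_{\kappa=1}^k\sum_{i=1}^N A_{\kappa,i,j}\,X_i\ast a_\kappa\Big),
  \qquad \varrho(t)=\max\{0,t\}.
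\]
The numbers $A_{\kappa,i,j}$ and $b_j$ are the weights. The last layer has one channel and no activation function, and an image is classified by the sign of the average of this channel. Let $S$ be the union of the supports of the $a_\kappa$, and let $s=|S|$. We assume that $S=-S$, and that the unit impulse is a linear combination of the $a_\kappa$. For instance, the usual $3\times3$ filters correspond to $k=s=9$. The unit impulse together with the constant filter gives $k=2$ and $s=n$.

\subsubsection*{The dependence on the resolution}
The following is a special case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
There are absolute constants $c,C>0$ such that, for $L\geq C$ and $W\geq CkL$, the largest VC dimension $D$ of a CNN with at most $W$ weights and at most $L$ layers satisfies
\[
  \frac ck\,W\Big(L\log\frac{Ws}{kL}+\log n\Big)
  \;\leq\; D\;\leq\;
  C\,W\big(L\log(Ws)+\log n\big).
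\]
\end{theorem}

\begin{rem*}
1) Let $k$ be bounded and $Ws\geq L^{1+\gamma}$ for a fixed $\gamma>0$. Then the two bounds have the same order.

2) Consequently, for $3\times3$ filters the order is $WL\log W+W\log n$, and the upper bound in \eqref{eq:Known} is too large. If one of the filters has full support, the order is $WL\log(Wn)$, and the lower bound in \eqref{eq:Known} is too small. In each case, the improvement is by a factor of order $L$ for large $n$.

3) If the network classifies single pixels, the same bounds hold without the term $\log n$.
\end{rem*}

\subsubsection*{The proof idea}
By translation equivariance, evaluating a CNN on $m$ images amounts to evaluating its first coordinate on $mn$ shifted images. The usual count of activation patterns pays for all these inputs in every layer. But the space of weights has dimension $W$, so that after a small perturbation at most $W$ neurons can be at their threshold simultaneously. We deduce that it suffices to count the patterns that feed into $W$ neurons at a time. If each neuron has $q$ predecessors, these $W$ neurons depend on $qW$ neurons of the previous layer. We reduce those to $W$ again, and continue in this way. Each layer thus costs $O(W\log(qL))$ bits, however many neurons it has.

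For the lower bound, we store many labels in the digits of each weight. A lifted FNN of constant width runs at all $s$ positions under a filter, and each position compares the stored number with a different threshold. One convolution collects the answers. Hence, a constant number of layers and weights extracts a whole digit in a base of order $s$.

\subsection{Related work}

Bounds on the VC dimension by counting sign patterns of polynomials go back to \cite{GJ}, and the count layer by layer to \cite{BMM}. Its sharpest form \cite{BHLM} gives $O(WL\log U)$ for a network with $U$ neurons. Theorem~\ref{thm:fanin} below replaces $U$ by $qL$, where $q$ is the fan-in. Charging sign patterns to connected components of zero sets of few perturbed polynomials is a classical device; see \cite{Warren,BPR}. The new step is to apply it to the piecewise polynomial functions computed by the neurons, and to use it for discarding neurons between consecutive layers.

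Petersen and Sepliarskaia \cite{PS} showed that the VC dimension of a two-layer group convolutional network can grow like the logarithm of the group order. The bounds \eqref{eq:Known} from \cite{SLS} extend this to deep networks. The terms $W\log n$ and $WL\log(W/L)$ in our lower bound are therefore not new, and we include their short proofs only to have them in our model. The new term is $WL\log s$. Its proof builds on the bit extraction technique of \cite{BMM,BHLM}. Bounds for transformers that are analogous to the case $s=n$ are given in \cite{YSL}.

For message-passing networks on graphs with at most $u$ Weisfeiler--Leman colours, the upper bound $O(WL\log(Wu))$ is proved in \cite{MGTG}. Corollary~\ref{cor:graphs} determines the VC dimension of such networks in terms of the order and the maximal degree of the graphs.

\subsection{Very deep and narrow networks}

If $Ws=L^{1+o(1)}$ and $k$ is bounded, our bounds can differ by a factor of at most $O(\log L)$, which we do not remove. For $n=1$, this is the gap left in \cite{BHLM} for FNNs; see also the discussion in \cite{Nagler}. We also do not optimise the dependence of the lower bound on $k$.

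\subsection*{Structure of the paper}

Section~\ref{sec:Circuits} introduces a general model of networks with shared weights, and Section~\ref{sec:CNN} introduces CNNs. The upper and lower bounds are proved in Section~\ref{sec:VC}.

\section{Networks with shared weights}\label{sec:Circuits}

Let $(f_\theta)_{\theta\in\R^W}$ be a family of real-valued functions on a set $\mathcal X$. Points $x_1,\dots,x_m\in\mathcal X$ are \emph{shattered} if every $y\in\{0,1\}^m$ equals $(\Ind_{f_\theta(x_i)>0})_{i=1}^m$ for some $\theta$. The \emph{VC dimension} of the family is the supremum of such $m$.

For the upper bound, we fix the input of a network and regard each neuron as a function of the weights. The next definition records the properties of these functions that we need.

\begin{definition}\label{def:Circuit}
Let $W,L,q_1,\dots,q_L\in\N=\{1,2,\dots\}$. A \emph{circuit of type $(W;q_1,\dots,q_L)$} is a finite set $\Units$ of \emph{units} with the following data. Each $v\in\Units$ has a \emph{level} $\ell\in\{1,\dots,L\}$, a set $\pred(v)$ of at most $q_\ell$ units of lower levels, and affine-linear functions $\beta_v,\alpha_{v,u}:\R^W\to\R$ for $u\in\pred(v)$. The unit $v$ computes the continuous function
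\[
  h_v:\R^W\to\R,\qquad
  h_v(\theta)=\beta_v(\theta)+\sum_{u\in\pred(v)}\alpha_{v,u}(\theta)\,\varrho\big(h_u(\theta)\big).
\]
The circuit is in \emph{general position} if, for each $\theta\in\R^W$, at most $W$ of the numbers $h_v(\theta)$ vanish.
\end{definition}

There is no restriction on the number of units, or on how often a weight is used. For $T\subset\Units$, we write $\cone(T)$ for the smallest set that contains $T$ and all predecessors of each of its elements. The \emph{pattern of $T$ at $\theta$} is the vector $(\sign h_v(\theta))_{v\in\cone(T)}$, with entries in $\{-1,0,1\}$. We denote by $\pi(T)$ the number of distinct patterns of $T$ as $\theta$ ranges over $\R^W$.

\begin{lemma}\label{lem:Generic}
For almost every $\eps\in\R^{\Units}$, replacing each $\beta_v$ by $\beta_v+\eps_v$ gives a circuit in general position.
\end{lemma}

\begin{proof}
Write $h_v^\eps$ for the perturbed functions, and fix $A\subset\Units$ with $|A|=W+1$. Let $E_A$ be the set of all $\eps$ for which the functions $h^\eps_v$, $v\in A$, have a common zero. It is the projection of a closed set, and hence measurable.

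Fix the entries $\eps_u$ for $u\notin A$. Let $g_v$ be the functions computed when we set $\eps_u=0$ for $u\in A$, and also delete all elements of $A$ from all sets of predecessors. If $h_u^\eps(\theta)=0$ for all $u\in A$, then the deleted terms vanish at $\theta$. By induction on the level, $h_v^\eps(\theta)=g_v(\theta)$ for $v\notin A$, and $0=h_v^\eps(\theta)=g_v(\theta)+\eps_v$ for $v\in A$. Thus, $(\eps_v)_{v\in A}$ lies in the image of the locally Lipschitz map $-(g_v)_{v\in A}:\R^W\to\R^{W+1}$, which is a null set. By Fubini's theorem, $E_A$ is a null set. There are only finitely many choices of $A$.
\end{proof}

\section{Convolutional neural networks}\label{sec:CNN}

We describe filters by their matrices. This allows us to treat groups, zero-padding, and graphs at the same time.

\begin{definition}\label{def:Dictionary}
Let $\Gamma$ be a set of $n$ \emph{sites}. A \emph{dictionary} is a tuple $\Dict=(P_1,\dots,P_k)$ of matrices in $\R^{\Gamma\times\Gamma}$. A site $u\neq v$ is a \emph{neighbour} of $v$ if $(P_\kappa)_{v,u}\neq0$ for some $\kappa$. The \emph{filter size} $s$ is one plus the largest number of neighbours of a site. The dictionary is \emph{admissible} if its span contains the identity matrix and the neighbour relation is symmetric.
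\end{definition}

If $\Gamma$ is a finite group and $a_1,\dots,a_k\in\R^\Gamma$, then $(P_\kappa)_{g,h}=a_\kappa(h^{-1}g)$ is the matrix of $x\mapsto x\ast a_\kappa$. Let $S$ be the union of the supports of the $a_\kappa$. The dictionary is admissible if $S=S^{-1}$ and the unit impulse lies in the span of the $a_\kappa$, and then $s=|S|$. Zero-padded convolutions with a centred window also form an admissible dictionary. So does the pair consisting of the identity and the adjacency matrix of an undirected graph.

\begin{definition}\label{def:CNN}
A \emph{CNN} over $\Dict$ with $L$ layers and \emph{architecture} $(C_0,\dots,C_L)$, where $C_L=1$, is given by maps
\[
  T_\ell:\R^{\Gamma\times C_{\ell-1}}\to\R^{\Gamma\times C_\ell},\qquad
  T_\ell\,x=\sum_{\kappa=1}^kP_\kappa\,x\,A_{\ell,\kappa}+\mathbf 1\,b_\ell^{\top},
\]
with $A_{\ell,\kappa}\in\R^{C_{\ell-1}\times C_\ell}$, $b_\ell\in\R^{C_\ell}$, and $\mathbf 1=(1,\dots,1)^\top\in\R^\Gamma$. The entries of all $A_{\ell,\kappa}$ and $b_\ell$ form the vector $\theta$ of \emph{weights}, of length $\sum_{\ell=1}^L C_\ell(kC_{\ell-1}+1)$. The \emph{realisation} is
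\[
  R_\theta=T_L\circ\varrho\circ T_{L-1}\circ\dots\circ\varrho\circ T_1:\R^{\Gamma\times C_0}\to\R^\Gamma,
\]
with $\varrho$ acting entrywise. Each architecture defines two families of functions,
\[
  (x,v)\mapsto (R_\theta x)_v
  \qquad\text{and}\qquad
  x\mapsto\sum_{v\in\Gamma}(R_\theta x)_v .
\]
We write $\Dsite(W,L)$ and $\Dpool(W,L)$, respectively, for their largest VC dimensions over all architectures with at most $W$ weights and at most $L$ layers.
\end{definition}

On a group, each coordinate of $R_\theta x$ is the first coordinate of the output for a shifted input. In that case, $\Dsite$ is the VC dimension of the first coordinate. This is the FNN associated to the CNN in \cite{PV}, with its weights tied. The next remark identifies its fan-in.

\begin{remark}\label{rem:CNNasCircuit}
Fix an architecture with $W$ weights and $L$ layers, and an input $x$. Introduce a unit $(\ell,v,j)$ of level $\ell$ for the entry $(v,j)$ of the output of $T_\ell$. The units of level $1$ compute affine-linear functions of $\theta$. For $\ell\geq2$, the predecessors of $(\ell,v,j)$ are the units $(\ell-1,u,i)$ in which $u$ is $v$ or a neighbour of $v$. Their coefficients $\sum_\kappa(P_\kappa)_{v,u}(A_{\ell,\kappa})_{i,j}$ are linear in $\theta$. Since $C_{\ell-1}\leq W$, each $(R_\theta x)_v$ is computed by a unit in a circuit of type $(W;sW,\dots,sW)$.

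Replacing the units of level $L$ by their sum, we see that $\sum_v(R_\theta x)_v$ is computed by a unit in a circuit of type $(W;sW,\dots,sW,nW)$.
\end{remark}

In the other direction, we build CNNs from lifted FNNs. Let $\Dict$ be admissible. We fix $P\in\spn\Dict$ such that $P_{v,u}\neq0$ whenever $u$ is a neighbour of $v$. Such a matrix exists, because a real vector space is not a finite union of proper subspaces.

\begin{definition}\label{def:Program}
A \emph{program} acts on at most $15$ \emph{registers}, each holding a vector in $[0,\infty)^\Gamma$. Their initial values are the input, and the final value of one register is the output. The program is a finite sequence of instructions, each of which overwrites one register by one of the following vectors:
\begin{enumerate}
\item[(a)] $\varrho(\xi)$, where $\xi$ is a linear combination of $\mathbf 1$, the registers, and their images under $P$;
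\item[(b)] $\varrho(F(\xi))$, where $\xi$ is a linear combination of $\mathbf 1$ and the registers, and where $F:\R\to\R$ is an FNN with one hidden layer, applied at each site.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Lifting}
A program with $m\geq1$ instructions, whose FNNs have $H$ hidden neurons in total, is realised by a CNN with at most $2m+1$ layers and $O(k(m+H))$ weights. The architecture depends only on the types of the instructions and on the numbers of hidden neurons.
\end{lemma}

\begin{proof}
Use $15$ channels for the registers. Since the identity and $P$ lie in $\spn\Dict$, one layer performs an instruction of type (a). It copies the other registers, which are non-negative and hence unchanged by $\varrho$.

For an instruction of type (b) with $N$ hidden neurons, we lift $F$ as in \cite{PV}: each hidden neuron becomes a channel, and only the identity filter is used. This takes two layers, with channel counts $15\to15+N\to15$, and $O(k(1+N))$ weights. A last layer selects the output register.
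\end{proof}

Instructions of type (b) include the absolute value, with two neurons. They also include the \emph{lookup} $i\mapsto a_i$ in any table $a_0,\dots,a_N\geq0$, with $N$ neurons. Indeed, for suitable $c_t$, which can be determined successively, we have $a_i=a_0+\sum_{t=0}^{N-1}c_t\,\varrho(i-t)$ for $i=0,\dots,N$.

\section{The VC dimension of convolutional neural networks}\label{sec:VC}

Our main result reads as follows. Part (1) is proved in Subsection~\ref{sub:Upper} and part (2) in Subsection~\ref{sub:Lower}.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following properties. Let $\Dict$ be a dictionary of $k$ matrices on $n$ sites, with filter size $s$, and let $W>k$ and $L\in\N$.
\begin{enumerate}
\item We have
\[
  \Dsite(W,L)\leq C\,WL\log(Ws)
  \quad\text{and}\quad
  \Dpool(W,L)\leq C\,W\big(L\log(Ws)+\log n\big).
\]
\item If $\Dict$ is admissible, $L\geq C$, and $W\geq CkL$, then
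\[
  \Dsite(W,L)\geq\frac ck\,WL\log\frac{Ws}{kL}
  \quad\text{and}\quad
  \Dpool(W,L)\geq\frac ck\,W\Big(L\log\frac{Ws}{kL}+\log n\Big).
\]
\end{enumerate}
\end{theorem}

\begin{rem*}
The lower bounds hold for each admissible dictionary, and they use only a bounded number of input channels. In the range where the bounds match, the group or graph and the values of the filters thus affect the order of the VC dimension only through $s$ and $n$.
\end{rem*}

\subsection{The reduction principle}\label{sub:Upper}

We use two results from real algebraic geometry. First, a semi-algebraic set has finitely many connected components \cite[Chapter~5]{BPR}; in particular, each component is relatively open. Second, by Milnor's theorem \cite[Theorem~2]{Milnor}, the common zero set in $\R^W$ of any number of polynomials of degree at most $\ell$, where $\ell\geq1$, has at most $\ell(2\ell-1)^{W-1}\leq(2\ell)^W$ connected components.

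The following proposition reduces the count of patterns to sets of $W$ units. The sizes of their cones do not enter.

\begin{proposition}\label{prop:Reduction}
Consider a circuit with $W$ weights in general position. Let $\pi_\ell$ be the maximum of $\pi(T')$ over all sets $T'$ of at most $W$ units of level at most $\ell$. If $q\geq1$ is real and $T$ is a set of at most $qW$ units of level at most $\ell$, then
\[
  \pi(T)\leq(6e\,\ell\,q)^W\,\pi_\ell .
\]
\end{proposition}

\begin{proof}
For $A\subset\Units$, let $Z_A=\{\theta\in\R^W \,|\, h_v(\theta)=0\text{ for all }v\in A\}$. We call $K\subset\R^W$ a \emph{face of $T$} if, for some $A\subset\cone(T)$, the set $K$ is a connected component of $Z_A$, and no $h_v$ with $v\in\cone(T)\setminus A$ has a zero on $K$. Faces are non-empty and closed. The pattern of $T$ is constant on a face $K$, so that $K$ determines $A$. By general position, $|A|\leq W$. Let $\Faces(T)$ be the set of faces of $T$. For a pattern $\sigma$, let $S_\sigma$ be the set of all $\theta$ at which it is attained.

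\smallskip
\emph{Step 1: We show $\pi(T)\leq3^W|\Faces(T)|$.}
Write $\tau\preceq\sigma$ if $\tau_v\in\{0,\sigma_v\}$ for all $v\in\cone(T)$. Given a pattern $\sigma$ of $T$, choose a pattern $\tau\preceq\sigma$ of $T$ for which $A=\{v\,|\,\tau_v=0\}$ is as large as possible. Let $K$ be a connected component of $Z_A$ that meets $S_\tau$.

By continuity, $K\cap S_\tau$ is open in $K$. It is also closed in $K$. Indeed, the pattern $\tau'$ at a limit point satisfies $\tau'\preceq\tau\preceq\sigma$, so that $\tau'=\tau$ by the choice of $\tau$. Hence $K\subset S_\tau$, which means that $K$ is a face. Now $\sigma$ agrees with $\tau$ outside $A$. It is therefore determined by $K$ and by its at most $W$ entries on $A$.

\smallskip
\emph{Step 2: Each face of $T$ is a face of some $T'\subset T$ with $|T'|\leq W$.}
Let $K$ be a face of $T$, with associated set $A$. For each $v\in A$, choose one element of $T$ whose cone contains $v$, and let $T'$ be the set of chosen elements. Then $|T'|\leq W$ and $A\subset\cone(T')\subset\cone(T)$. Thus, $K$ is a face of $T'$.

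\smallskip
\emph{Step 3: We show $|\Faces(T')|\leq(2\ell)^W\pi(T')$.}
Fix a pattern $\sigma$ of $T'$, and let $A=\{v\,|\,\sigma_v=0\}$. For $v\in\cone(T')$, define recursively
\[
  p_v=\beta_v+\sum_{u\in\pred(v),\ \sigma_u=1}\alpha_{v,u}\,p_u .
\]
These are polynomials of degree at most $\ell$. If the signs of the $h_u(\theta)$ agree with $\sigma$ for all units $u\in\cone(T')$ of lower level than $v$, then $h_v(\theta)=p_v(\theta)$. By induction on the level, it follows that
\[
  S_\sigma=\big\{\theta\in\R^W \,\big|\, \sign p_v(\theta)=\sigma_v\text{ for all }v\in\cone(T')\big\}.
\]
Thus, $S_\sigma$ is semi-algebraic, and it is a relatively open subset of $V=\{\theta\,|\,p_v(\theta)=0\text{ for all }v\in A\}$.

Let $K$ be a face of $T'$ with pattern $\sigma$. Since $K\subset S_\sigma\subset Z_A$, the set $K$ is a connected component of $S_\sigma$. Hence it is open in $S_\sigma$, and therefore in $V$. As $K$ is also closed and connected, it is a connected component of $V$. By Milnor's theorem, there are at most $(2\ell)^W$ such faces.

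\smallskip
Finally, $T$ has at most $\sum_{j=0}^W\binom{\lfloor qW\rfloor}{j}\leq(eq)^W$ subsets with at most $W$ elements. The three steps together give $\pi(T)\leq3^W(eq)^W(2\ell)^W\pi_\ell$.
\end{proof}

Applying the proposition once per level yields a bound for arbitrary networks with shared weights.

\begin{theorem}\label{thm:fanin}
Let $(f_\theta)_{\theta\in\R^W}$ be a family of functions on a set $\mathcal X$. Assume that, for every $x\in\mathcal X$, the function $\theta\mapsto f_\theta(x)$ is computed by a unit in some circuit of type $(W;q_1,\dots,q_L)$. Then the VC dimension of the family is at most
\[
  2\,W\sum_{\ell=1}^L\log(49\,\ell\,q_\ell).
\]
\end{theorem}

\begin{rem*}
1) The circuit may depend on $x$ in an arbitrary way. In particular, thresholds can be absorbed into the output unit, so that the same bound holds for the pseudo-dimension.

2) For an ordinary sparse network with fan-in at most $q$, the bound is $O(WL\log(2qL))$. This improves the order $WL\log U$ from \cite{BHLM} whenever $qL=U^{o(1)}$.

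3) A continuous piecewise linear activation function with $p$ breakpoints is an affine-linear combination of $p+2$ ReLUs. The theorem applies to it with $(p+2)q_\ell$ in place of $q_\ell$.
\end{rem*}

\begin{proof}
Let $x_1,\dots,x_m$ be shattered. We may assume $m\geq W$. For each $i$, take a circuit with a unit $o_i$ computing $\theta\mapsto f_\theta(x_i)$, and remove all units outside $\cone(\{o_i\})$. The disjoint union of these $m$ circuits again has type $(W;q_1,\dots,q_L)$, and no $o_i$ is a predecessor of another unit.

For each $y\in\{0,1\}^m$, fix weights $\theta_y$ that realise the labelling $y$. Subtract from each $\beta_{o_i}$ half of the smallest positive number among the $f_{\theta_y}(x_j)$. Afterwards, $h_{o_i}(\theta_y)$ is positive if $y_i=1$ and negative if $y_i=0$. These finitely many strict inequalities survive a small perturbation of the $\beta_v$. By Lemma~\ref{lem:Generic}, we may therefore assume that the circuit is in general position and that $\pi(\{o_1,\dots,o_m\})\geq2^m$.

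Units of level $1$ have no predecessors, so that $\pi_1\leq3^W$. Now let $\ell\geq2$, and let $T$ be a set of at most $W$ units of level at most $\ell$. Form $T^-$ from $T$ by replacing each unit of level $\ell$ by its predecessors. Then $T^-$ consists of at most $q_\ell W$ units of level at most $\ell-1$, and $\cone(T)=T\cup\cone(T^-)$. Proposition~\ref{prop:Reduction} gives
\[
  \pi(T)\leq3^W\pi(T^-)\leq\big(18e\,(\ell-1)\,q_\ell\big)^W\pi_{\ell-1},
\]
so the right-hand side also bounds $\pi_\ell$. One more application of the proposition, with $q=t:=m/W$, shows
\[
  2^m\leq(6eLt)^W\,3^W\prod_{\ell=2}^L\big(18e\,(\ell-1)\,q_\ell\big)^W
  \leq(tM)^W,
  \qquad\text{where}\quad M:=\prod_{\ell=1}^L49\,\ell\,q_\ell .
\]
Hence $t\leq\log t+\log M$. If $t\geq4$, then $\log t\leq t/2$, and we get $t\leq2\log M$. If $t<4$, the same conclusion follows from $M\geq49$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
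An architecture with at most $W$ weights has at most $W$ layers. By Remark~\ref{rem:CNNasCircuit} and Theorem~\ref{thm:fanin}, we obtain
\[
  \Dsite(W,L)\leq2WL\log(49W^2s)
  \quad\text{and}\quad
  \Dpool(W,L)\leq2WL\log(49W^2s)+2W\log n .
\]
Since $W\geq2$, this proves the claim.
\end{proof}

\subsection{Lower bounds by lifting}\label{sub:Lower}

For integers $t,\nu\geq0$, let $\bit_\nu(t)$ be the coefficient of $2^\nu$ in the binary expansion of $t$. The next proposition gives one construction for each term of the lower bound.

\begin{proposition}\label{prop:Lower}
Let $\Dict$ be admissible, let $N,J,b\in\N$, and set $B=2^b$. Each of the following holds for a suitable architecture.
\begin{enumerate}
\item If $4B\leq s-1$, then both families in Definition~\ref{def:CNN} shatter $NJb$ points, using $O(J)$ layers and $O(k(N+J))$ weights.
\item Both families shatter $NJb$ points, using $O(J)$ layers and $O(k(N+JB+bB))$ weights.
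\item If $B\leq n$, then the pooled family shatters $Nb$ points, using $O(1)$ layers and $O(kN)$ weights.
\end{enumerate}
The implied constants are absolute.
\end{proposition}

\begin{proof}
In parts (1) and (2), the points are indexed by triples $(i,j,\nu)$ with $1\leq i\leq N$, $1\leq j\leq J$, and $0\leq\nu<b$. Given labels $y_{i,j,\nu}\in\{0,1\}$, define the table
\[
  a_0=0,\qquad a_i=\sum_{j=1}^JB^{J-j}\sum_{\nu=0}^{b-1}2^\nu\,y_{i,j,\nu}\quad(1\leq i\leq N).
\]
Thus, $y_{i,j,\nu}$ is the $\nu$-th bit of the $j$-th digit of $a_i$ in base $B$. We recover it by the following scheme, in which the registers $z,\delta,f,w$ are initially zero:
\begin{enumerate}
\item[(S1)] Set $z:=a_i$ by a lookup.
\item[(S2)] For $r=1,\dots,J$, with the constant $E=B^{J-r}$, execute
\[
  \delta:=\lfloor z/E\rfloor,\quad
  z:=\varrho(z-E\delta),\quad
  f:=|j-r|,\quad
  f:=\varrho(\delta-Bf),\quad
  w:=\varrho(w+f).
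\]
\item[(S3)] Output $\bit_\nu(w)$.
\end{enumerate}
At the start of round $r$, the value of $z$ is an integer in $[0,BE)$, and $\delta$ becomes the $r$-th digit of $a_i$. Since $\delta<B$, this digit is added to $w$ if $r=j$, and nothing is added otherwise. Hence, the output is $y_{i,j,\nu}$. Only the table in (S1) depends on the labels, so the architecture from Lemma~\ref{lem:Lifting} will not depend on them. It remains to implement the assignment $\delta:=\lfloor z/E\rfloor$ and step (S3).

\smallskip
\emph{Proof of (1).}
Choose a site $v_\ast$ with $s-1\geq4B$ neighbours. For each neighbour $u$, both $P_{u,v_\ast}$ and $P_{v_\ast,u}$ are non-zero. By the pigeonhole principle, there are distinct neighbours $u_0,\dots,u_{B-1}$ for which the signs of $P_{u_t,v_\ast}$ and of $P_{v_\ast,u_t}$ do not depend on $t$. Hence, there are scalar multiples $P^{\downarrow}$ and $P^{\uparrow}$ of $P$ such that
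\[
  \lambda_t:=P^{\downarrow}_{u_t,v_\ast}\geq1
  \quad\text{and}\quad
  \mu_t:=P^{\uparrow}_{v_\ast,u_t}\geq1
  \qquad(0\leq t<B).
\]
Let $M=1+\max_v\sum_u|P^{\uparrow}_{v,u}|$.

The input for $(i,j,\nu)$ has three registers that hold $1$, $i$, and $j$ at $v_\ast$, and zero elsewhere. We call the first of them $\chi$. Three further registers vanish outside $\{u_0,\dots,u_{B-1}\}$ and are given by
\[
  \tau(u_t)=\lambda_t\,t,\qquad
  \omega(u_t)=\Ind_{t\geq1}/\mu_t,\qquad
  \varphi(u_t)=\bit_\nu(t)/\mu_t .
\]
We run the scheme at the site $v_\ast$. The registers $z$, $\delta$, and $w$ will vanish at all other sites; for $z$, this holds after (S1) because $a_0=0$.

To compute $\delta$, we use auxiliary registers $g,\eta$ and the instructions
\[
  g:=\varrho(E\tau-P^{\downarrow}z),\qquad
  \eta:=\varrho(\omega-g),\qquad
  \delta:=\varrho\big(P^{\uparrow}\eta-M(\mathbf 1-\chi)\big).
\]
Since $z$ is supported at $v_\ast$, we have $g(u_t)=\lambda_t\,\varrho(Et-z(v_\ast))$. This is $0$ if $Et\leq z(v_\ast)$, and at least $1$ otherwise. As $0\leq\omega\leq1$, it follows that $\eta(u_t)=1/\mu_t$ if $1\leq t\leq z(v_\ast)/E$, and that $\eta$ vanishes at all other sites. Therefore,
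\[
  \delta(v_\ast)=\big|\{t\in\{1,\dots,B-1\}\,|\,t\leq z(v_\ast)/E\}\big|=\lfloor z(v_\ast)/E\rfloor .
\]
At the other sites, $\delta$ vanishes because $|P^\uparrow\eta|\leq M$. The remaining instructions in (S2) then keep $z$ and $w$ supported at $v_\ast$.

For (S3), we execute
\[
  g:=\varrho(\tau-P^{\downarrow}w),\quad
  f:=\varrho(P^{\downarrow}w-\tau),\quad
  \eta:=\varrho(\varphi-g-f),\quad
  \delta:=\varrho\big(P^{\uparrow}\eta-M(\mathbf 1-\chi)\big),
\]
and output $\delta$. Here, $(g+f)(u_t)=\lambda_t|t-w(v_\ast)|$. Thus, $\eta$ equals $\varphi$ at the site $u_{w(v_\ast)}$ and vanishes elsewhere. The output is therefore $\bit_\nu(w(v_\ast))=y_{i,j,\nu}$ at $v_\ast$ and zero elsewhere. Both its value at $v_\ast$ and its sum equal the label.

The program has $12$ registers, $O(J)$ instructions, and $N+2J$ hidden neurons, so Lemma~\ref{lem:Lifting} gives the claim.

\smallskip
\emph{Proof of (2).}
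Let the input hold $i$, $j$, and $\nu$ at every site. For integers $z\in[0,BE)$, we have
\[
  \lfloor z/E\rfloor=\sum_{t=1}^{B-1}\big(\varrho(z-Et+1)-\varrho(z-Et)\big),
\]
which is an instruction of type (b) with fewer than $2B$ neurons. Step (S3) is a lookup at the index $\nu B+w\in\{0,\dots,bB-1\}$. The output equals $y_{i,j,\nu}$ at every site, and Lemma~\ref{lem:Lifting} applies with $H=O(N+JB+bB)$.

\smallskip
\emph{Proof of (3).}
Given labels $y_{i,\nu}$, let $a_0=0$ and $a_i=\sum_{\nu<b}2^\nu y_{i,\nu}$. Fix distinct sites $u_0,\dots,u_{B-1}$. The input for $(i,\nu)$ holds $i$ at every site. It has two further registers with $\tau(u_t)=t$ and $\varphi(u_t)=\bit_\nu(t)$, which vanish elsewhere. Execute $z:=a_i$, $g:=|z-\tau|$, and $\eta:=\varrho(\varphi-g)$. The sum of the entries of $\eta$ is $\bit_\nu(a_i)=y_{i,\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
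Let $Q=W/(kL)\geq C$. For a small absolute constant $c_1\in(0,1)$, set $N=\lfloor c_1W/k\rfloor$ and $J=\lfloor c_1L\rfloor$. We will choose $B$ in part (2) of Proposition~\ref{prop:Lower} such that $B^2\leq c_1Q$. Then each of $N$, $J$, $JB$, and $bB$ is at most $c_1W/k$. We can thus fix $c_1$ such that all three architectures have at most $L$ layers and at most $W$ weights. If $C$ is large enough, we also have $N\geq c_1W/(2k)$ and $J\geq c_1L/2$.

In part (2), take the largest $B=2^b$ with $B^2\leq c_1Q$. For large $C$, this gives $b\geq\frac14\log Q$. If $s\geq9$, apply part (1) with the largest $B=2^b$ such that $4B\leq s-1$. Then $b\geq1$ and $s\leq8B$, so that $b\geq\frac14\log s$. If $s\leq8$, we have $\log s\leq\log Q$ instead. In all cases, both $\Dsite(W,L)$ and $\Dpool(W,L)$ are at least
\[
  \tfrac14\,NJ\max\{\log Q,\log s\}\geq\frac{c_1^2}{32\,k}\,WL\log(Qs).
\]
Finally, if $n\geq2$, part (3) with $b=\lfloor\log n\rfloor$ shows $\Dpool(W,L)\geq\frac{c_1}{4k}W\log n$. The average of the two lower bounds on $\Dpool(W,L)$ gives the claim.
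\end{proof}

\subsection{Graph neural networks}

Theorem~\ref{thm:fanin} allows the dictionary to be part of the input. Consider the networks of Definition~\ref{def:CNN} whose input is an undirected graph together with vertex features, and whose dictionary consists of the identity and the adjacency matrix of this graph. These are message-passing networks with sum aggregation. A graph is classified by the sum of the outputs at its vertices.

\begin{corollary}\label{cor:graphs}
There are absolute constants $c,C>0$ such that the following holds for $0\leq\Delta<n$, $L\geq C$, and $W\geq CL$. On graphs with at most $n$ vertices and maximal degree at most $\Delta$, the largest VC dimension $D$ of a message-passing network with at most $W$ weights and at most $L$ layers satisfies
\[
  c\,W\Big(L\log\frac{W(\Delta+1)}{L}+\log n\Big)
  \leq D\leq
  C\,W\Big(L\log\big(W(\Delta+1)\big)+\log n\Big).
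\]
\end{corollary}

\begin{proof}
For each input, Remark~\ref{rem:CNNasCircuit} provides a circuit of type $(W;sW,\dots,sW,nW)$ with $s=\Delta+1$. The upper bound follows from Theorem~\ref{thm:fanin} as before. For the lower bound, apply Theorem~\ref{thm:main}(2) with $k=2$ to one fixed graph with $n$ vertices and maximal degree $\Delta$, and note that $\log\frac{Ws}{2L}\geq\frac12\log\frac{Ws}{L}$ for $W\geq4L$.
\end{proof}

\end{document}
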